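\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\re}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Slicing and the Yamabe constant of $S^2\times\re^2$]{Slicing, isoperimetry and the Yamabe constant of $S^2\times\re^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A region of volume $v$ and boundary area $P$ in $S^2\times\re^2$ satisfies $P^2+v^2\geq 8\pi v^{3/2}$. We deduce this in a few lines from the isoperimetric inequalities of the two factors. It gives a short proof, without numerical verifications, of the isoperimetric comparison and the Yamabe estimates of Petean and Ruiz, with slightly better constants. In particular $Y(S^2\times M)\geq Y(S^4)/\sqrt2$ for every closed surface $M$.
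\end{abstract}

\maketitle

\section{Introduction}

Let $(W,g)$ be a Riemannian $4$-manifold with scalar curvature $s_g$, either closed or complete with $s_g$ a positive constant. Its {\it Yamabe constant} is
$$Y(W,[g])=\inf_{0\neq f\in L^2_1(W)}\frac{\int_W (6|\nabla f|^2+s_gf^2)\,dvol(g)}{\left(\int_W f^4\,dvol(g)\right)^{1/2}} .$$
For closed $W$, the supremum of these numbers over all conformal classes is the {\it Yamabe invariant} $Y(W)$ of O. Kobayashi \cite{Kobayashi} and R. Schoen \cite{Schoen}. Write $g_0^n$ for the metric of the unit sphere $S^n$. By the work of T. Aubin \cite{Aubin}, $Y(W)\leq Y(S^4)$ and
\begin{equation}\label{aubin}
Y(S^4)=Y(S^4,[g_0^4])=8\sqrt6\,\pi .
\end{equation}
The last equality is a form of the sharp Sobolev inequality (see also \cite{Talenti}).

Positive Yamabe constants are hard to bound from below. One method, used by S. Ilias \cite{Ilias} for metrics of positive Ricci curvature, is to transplant functions to a round sphere by symmetrization. It requires a lower bound for the {\it isoperimetric profile} $I_W(v)$, the infimum of the boundary areas of the smooth regions of volume $v$ in $W$. J. Petean and J. M. Ruiz \cite{PR} carried this out for
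$$X=(S^2\times\re^2,\,g_0^2+dx^2),$$
whose Yamabe constant also enters the surgery estimates of \cite{ADH2}. Let $S_\mu=(S^4,\mu g_0^4)$, which has volume $8\pi^2\mu^2/3$ and scalar curvature $12/\mu$. They proved that
\begin{equation}\label{PR}
I_X\geq\lambda_0\, I_{S_{\mu_0}}\qquad\text{and}\qquad Y(S^2\times\re^2,[g_0^2+dx^2])\geq\lambda_0^2\,Y(S^4),
\end{equation}
where $\epsilon=(1.047)^2$, $\mu_0=2^{3/2}3^{1/4}\epsilon$ and $\lambda_0=2\sqrt\epsilon/12^{3/8}$, so that $\lambda_0^2=\sqrt2\,\epsilon/3^{3/4}\approx0.68$.

The purpose of this article is to give a simple proof of \eqref{PR}. In Section 2 we obtain the following comparison.

\begin{Theorem}\label{iso}
If $0<\mu\leq\sqrt{24}$, then $I_X(v)\geq 2^{-1/4}\,I_{S_\mu}(v)$ for all $0<v<\Vol(S_\mu)$.
\end{Theorem}

In Section 3 we symmetrize and deduce:

\begin{Theorem}\label{yam}
$Y(S^2\times\re^2,[g_0^2+dx^2])\geq\frac1{\sqrt2}\,Y(S^4)$.
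\end{Theorem}

These statements contain \eqref{PR}. Indeed $\epsilon^4<(1.1)^4<27/16$, so $\mu_0^4=192\,\epsilon^4<24^2$ and $\lambda_0^8=4\epsilon^4/27<1/4$.

K. Akutagawa, L. Florit and J. Petean \cite[Theorem 1.1]{AFP} showed that, for a closed Riemannian surface $(M,g)$, the constants $Y(S^2\times M,[g_0^2+rg])$ converge to $Y(S^2\times\re^2,[g_0^2+dx^2])$ as $r\to\infty$. Hence, exactly as in \cite{PR}, we have the following consequence.

\begin{Theorem}\label{closed}
Every closed surface $M$ satisfies $Y(S^2\times M)\geq\frac1{\sqrt2}\,Y(S^4)>\frac23\,Y(S^4)$.
\end{Theorem}

The proof in \cite{PR} passes through the cylinders $S^2\times\re$ and $S^3\times\re$. It uses Pedrosa's description of their isoperimetric regions \cite{Pedrosa}, the product theorems of Ros \cite{Ros} and Morgan \cite{Morgan}, and Bayle's concavity theorem \cite{Bayle}. The resulting functions are compared on several ranges of volumes, by Taylor expansions and by numerical plots. The method was extended to higher dimensions in \cite{PR2}. Later J. M. Ruiz and A. V\'azquez Ju\'arez \cite{RV} refined it, still using the cylinders and numerical plots, and reported the constant $0.78$ in Theorem \ref{yam}. We do not recover that larger constant. On the other hand, none of these tools is needed here. Theorem \ref{iso} follows from one inequality, valid for all volumes, whose only geometric ingredients are the isoperimetric inequalities of $\re^2$ and $S^2$.

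Slicing along each factor and recombining with the inequalities of H\"older and Minkowski is an old technique, which goes back to Littlewood \cite{Littlewood} and Loomis and Whitney \cite{LW}. For earlier isoperimetric estimates on products see \cite{Grigoryan, BH, Morgan}. Mixed norms were applied to Yamabe constants by B. Ammann, M. Dahl and E. Humbert \cite{ADH}, when both factors have dimension at least $3$. What makes the technique effective on $X$ is that the squared profile of $S^2$ is a multiple of the variance of a characteristic function. Section 3 follows the symmetrization scheme of \cite{Ilias, PR}, with the gradient estimate proved in the manner of Talenti \cite{Talenti}. The part of a function which does not fit on the sphere is absorbed there by the scalar curvature term. This replaces the decomposition into layers of \cite{PR}, and no monotonicity of $I_X$ is required.

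\section{Bounding the isoperimetric profile of $S^2\times\re^2$}

We will show that the function $8\pi v^{3/2}-v^2$ lies between $I_{S_\mu}^2/\sqrt2$ and $I_X^2$. Recall the classical isoperimetric inequalities: a region of area $w$ has boundary length at least $\sqrt{4\pi w}$ in $\re^2$, and at least $\sqrt{w(4\pi-w)}$ in $S^2$.

\subsection{Proof that $I_X(v)^2\geq 8\pi v^{3/2}-v^2$}

\begin{Lemma}\label{slice}
Let $E\subset X$ be a smooth region of finite volume $v$ and finite boundary area $P$. Then $P^2+v^2\geq8\pi v^{3/2}$.
\end{Lemma}

\begin{proof}
Split the unit normal of $\partial E$ as $\nu=(\nu_1,\nu_2)$, with $\nu_1$ tangent to $S^2$ and $\nu_2$ tangent to $\re^2$, and let $P_i=\int_{\partial E}|\nu_i|$. The vector $(P_1,P_2)$ is the integral over $\partial E$ of the unit vector $(|\nu_1|,|\nu_2|)$, so
$$P^2\geq P_1^2+P_2^2 .$$

For $p\in S^2$ and $x\in\re^2$ consider the slices
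$$E_p=\{y\in\re^2:(p,y)\in E\},\qquad E^x=\{q\in S^2:(q,x)\in E\},$$
and call their areas $u(p)$ and $w(x)$. Then $\int_{S^2}u=\int_{\re^2}w=v$. By Sard's theorem, almost every slice is a smooth region bounded by the corresponding slice of $\partial E$. The projection $\partial E\to S^2$ has Jacobian $\sqrt{1-|\nu_1|^2}=|\nu_2|$, and likewise the projection $\partial E\to\re^2$ has Jacobian $|\nu_1|$. The coarea formula and the two isoperimetric inequalities therefore give
\begin{align}
P_2&=\int_{S^2}\length(\partial E_p)\,dp\ \geq\ \sqrt{4\pi}\int_{S^2}\sqrt u\,dp,\label{P2}\\
P_1&=\int_{\re^2}\length(\partial E^x)\,dx\ \geq\ \int_{\re^2}\sqrt{w(4\pi-w)}\,dx.\notag
\end{align}

If $\chi$ is the characteristic function of $E$, then
$$w(x)\,(4\pi-w(x))=4\pi\left\|\chi(\cdot,x)-\frac{w(x)}{4\pi}\right\|^2_{L^2(S^2)} .$$
The integral of $\chi(\cdot,x)-w(x)/4\pi$ over $x\in\re^2$ is the function $u-v/4\pi$. So Minkowski's integral inequality yields
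\begin{equation}\label{P1}
P_1^2\geq4\pi\left\|u-\frac v{4\pi}\right\|^2_{L^2(S^2)}=4\pi\int_{S^2}u^2-v^2 .
\end{equation}
Combining \eqref{P2} and \eqref{P1}, with all integrals taken over $S^2$,
$$P^2+v^2\geq4\pi\left(\int\sqrt u\right)^2+4\pi\int u^2\geq8\pi\left(\int\sqrt u\right)\left(\int u^2\right)^{1/2}\geq8\pi v^{3/2}.$$
The last step is H\"older's inequality $\int u^{1/3}u^{2/3}\leq(\int\sqrt u)^{2/3}(\int u^2)^{1/3}$.
\end{proof}

\begin{Remark}
The constant $8\pi$ is optimal. For the product of $S^2$ with a disc one has $P^2=16\pi^2v$, and equality holds when $v=16\pi^2$.
\end{Remark}

\subsection{Proof of Theorem \ref{iso}}

Let $V=\Vol(S_\mu)=8\pi^2\mu^2/3$. The hypothesis on $\mu$ says that $\sqrt V\leq8\pi$. The isoperimetric regions of $S_\mu$ are the geodesic balls. Take the ball of radius $r\sqrt\mu$, with $0<r<\pi$, and put $s=\sin^2(r/2)$. Its volume and its boundary area are
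\begin{align*}
v&=2\pi^2\mu^2\int_0^r\sin^3t\,dt=Vs^2(3-2s),\\
I_{S_\mu}(v)&=2\pi^2\mu^{3/2}\sin^3r=16\pi^2\mu^{3/2}\,(s(1-s))^{3/2}.
\end{align*}
By Bernoulli's inequality $(1-2s/3)^{3/2}\geq1-s$, and so
$$\frac{I_{S_\mu}(v)^2}{v^{3/2}}=8\sqrt2\,\pi\,\frac{(1-s)^3}{(1-2s/3)^{3/2}}\leq8\sqrt2\,\pi\,(1-s)^2 .$$
Since $3-2s\leq(2-s)^2$, we also have
$$\frac{\sqrt v}{8\pi}\leq\sqrt{\frac vV}=s\sqrt{3-2s}\leq s(2-s)=1-(1-s)^2 .$$
These two inequalities and Lemma \ref{slice} give
$$\frac1{\sqrt2}\,I_{S_\mu}(v)^2\leq8\pi v^{3/2}\left(1-\frac{\sqrt v}{8\pi}\right)=8\pi v^{3/2}-v^2\leq I_X(v)^2,$$
which is the theorem. \qed

\section{Proof of Theorem \ref{yam}}

We work with $S=S_{\sqrt{18}}$, which has scalar curvature $2\sqrt2$ and volume $V=48\pi^2$. The function $J=2^{-1/4}I_S$ is continuous and positive on $(0,V)$, and $I_X\geq J$ there by Theorem \ref{iso}. Put $C=Y(S^4)/\sqrt2$. By \eqref{aubin}, $C^2=192\pi^2=4V$. Since $X$ is complete and has scalar curvature $2$, it suffices to prove that every smooth compactly supported function $f$ on $X$ satisfies
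\begin{equation}\label{goal}
\int_X\left(6|\nabla f|^2+2f^2\right)\geq C\left(\int_Xf^4\right)^{1/2}.
\end{equation}

Let $m(t)=\Vol(\{|f|>t\})$, and let $\varphi(v)=\inf\{t\geq0:m(t)\leq v\}$ be the decreasing rearrangement of $|f|$. Then $\int_0^\infty\varphi^q\,dv=\int_X|f|^q$ for all $q>0$.

We first recall the standard gradient estimate. For $0<v<v'<V$ let $D=\{\varphi(v')<|f|<\varphi(v)\}$. Then $\Vol(D)\leq v'-v$, and $m(t)\in[v,v']$ whenever $\varphi(v')<t<\varphi(v)$. For almost every such $t$ the level set $\{|f|=t\}$ bounds a smooth region of volume $m(t)$, so its area is at least $J(m(t))$. By the coarea formula and the Cauchy--Schwarz inequality,
\begin{equation}\label{talenti}
(\varphi(v)-\varphi(v'))\min_{[v,v']}J\leq\int_D|\nabla f|\leq\left((v'-v)\int_D|\nabla f|^2\right)^{1/2}.
\end{equation}
In particular $\varphi$ is locally Lipschitz on $(0,V)$, with $J|\varphi'|\leq\max|\nabla f|$. The function $G(v)=\int_{\{|f|>\varphi(v)\}}|\nabla f|^2$ is nondecreasing, and $\int_D|\nabla f|^2\leq G(v')-G(v)$. Dividing \eqref{talenti} by $v'-v$ and letting $v'\to v$, we get $J^2(\varphi')^2\leq G'$ almost everywhere. Hence $\int_0^VJ^2(\varphi')^2\,dv\leq\int_X|\nabla f|^2$. So the left hand side of \eqref{goal} is at least $A+B$, where
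$$A=\int_0^V\left(6J^2(\varphi')^2+2\varphi^2\right)dv,\qquad B=2\int_V^\infty\varphi^2\,dv .$$

Now fix a pole in $S$, and let $F$ be the radial function which equals $\varphi(v)$ on the boundary of the ball of volume $v$ around the pole. Then $|\nabla F|=I_S|\varphi'|=2^{1/4}J|\varphi'|$ is bounded, so $F$ is Lipschitz on $S$. By \eqref{aubin},
$$A=\frac1{\sqrt2}\int_S\left(6|\nabla F|^2+2\sqrt2\,F^2\right)\geq C\left(\int_SF^4\right)^{1/2}=C\left(\int_0^V\varphi^4\,dv\right)^{1/2}.$$
Finally, since $\varphi$ is nonincreasing we have $2V\varphi(V)^2\leq A$, and therefore
$$\int_V^\infty\varphi^4\,dv\leq\varphi(V)^2\,\frac B2\leq\frac{AB}{4V}=\frac{AB}{C^2}.$$
The last two estimates give
$$C^2\int_Xf^4\leq A^2+AB\leq(A+B)^2,$$
and \eqref{goal} follows. \qed

\begin{thebibliography}{99}

\bibitem{AFP} K. Akutagawa, L. Florit and J. Petean, {\it On Yamabe constants of Riemannian products}, Comm. Anal. Geom. {\bf 15} (2007), 947--969.

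\bibitem{ADH} B. Ammann, M. Dahl and E. Humbert, {\it The conformal Yamabe constant of product manifolds}, arXiv:1103.1826.

\bibitem{ADH2} B. Ammann, M. Dahl and E. Humbert, {\it Low-dimensional surgery and the Yamabe invariant}, arXiv:1204.1197.

\bibitem{Aubin} T. Aubin, {\it \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. {\bf 55} (1976), 269--296.

\bibitem{Bayle} V. Bayle, {\it Propri\'et\'es de concavit\'e du profil isop\'erim\'etrique et applications}, Ph.D. thesis, Universit\'e Joseph Fourier, Grenoble.

\bibitem{BH} S. G. Bobkov and C. Houdr\'e, {\it Isoperimetric constants for product probability measures}, Ann. Probab. {\bf 25} (1997), 184--205.

\bibitem{Grigoryan} A. Grigor'yan, {\it Isoperimetric inequalities for Riemannian products}, Mat. Zametki {\bf 38} (1985), 617--626.

\bibitem{Ilias} S. Ilias, {\it Constantes explicites pour les in\'egalit\'es de Sobolev sur les vari\'et\'es riemanniennes compactes}, Ann. Inst. Fourier {\bf 33} (1983), 151--165.

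\bibitem{Kobayashi} O. Kobayashi, {\it Scalar curvature of a metric with unit volume}, Math. Ann. {\bf 279} (1987), 253--265.

\bibitem{Littlewood} J. E. Littlewood, {\it On bounded bilinear forms in an infinite number of variables}, Quart. J. Math. {\bf 1} (1930), 164--174.

\bibitem{LW} L. H. Loomis and H. Whitney, {\it An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. {\bf 55} (1949), 961--962.

\bibitem{Morgan} F. Morgan, {\it Isoperimetric estimates in products}, Ann. Global Anal. Geom. {\bf 30} (2006), 73--79.

\bibitem{Pedrosa} R. Pedrosa, {\it The isoperimetric problem in spherical cylinders}, Ann. Global Anal. Geom. {\bf 26} (2004), 333--354.

\bibitem{PR} J. Petean and J. M. Ruiz, {\it Isoperimetric profile comparisons and Yamabe constants}, arXiv:1010.3642.

\bibitem{PR2} J. Petean and J. M. Ruiz, {\it On the Yamabe constants of $S^2\times\re^3$ and $S^3\times\re^2$}, arXiv:1202.1022.

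\bibitem{Ros} A. Ros, {\it The isoperimetric problem}, in Global theory of minimal surfaces, Clay Math. Proc. {\bf 2}, Amer. Math. Soc., 2005, 175--209.

\bibitem{RV} J. M. Ruiz and A. V\'azquez Ju\'arez, {\it Lower bounds for isoperimetric profiles and Yamabe constants}, arXiv:2306.06042.

\bibitem{Schoen} R. Schoen, {\it Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. {\bf 1365}, Springer, 1989, 120--154.

\bibitem{Talenti} G. Talenti, {\it Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. {\bf 110} (1976), 353--372.

\end{thebibliography}

\end{document}
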